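# Error Exponents at All Rates for the Wideband Gaussian Channel with Active Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the reliability function of the infinite-bandwidth Gaussian channel with active noisy Gaussian feedback when the two links share one expected power budget and the feedback link is at least as noisy as the forward link. At every rate $R$ below the capacity $C$ it is Forney's decision-feedback exponent $2C-2\sqrt{RC}$. More generally, for arbitrary noise variances, conveying $k$ nats with error probability $e^{-L}$ requires a total noise-normalized energy asymptotic to $k+L+\sqrt{k^2+2kL}$. The converse covers all interactive codes. Under separate power constraints on the two links, the reliability function is Forney's exponent for the *sum* of the two capacities, up to an error that never exceeds $R$ and that vanishes with the feedback noise. We also show that the least mean squared error in conveying a real parameter decays in the total normalized energy with the exact exponent $(3-\sqrt5)/2$.

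## 1 Introduction

This paper is about the reliability attainable at positive rates on a Gaussian channel whose feedback link is itself Gaussian. The feedback is *active*: both terminals may code, over any number of rounds. The constraints on both links hold in expectation.

The model is that of Kim, Lapidoth, and Weissman [1]. Noiseless feedback makes the error probability decay faster than exponentially [2], and they showed that any feedback noise rules this out. For two messages they placed the exponent between $2(\mathrm{SNR}+\mathrm{SNR}_{\mathrm{FB}})$ and an expression more than twice as large. Their converse for positive rates requires an almost-sure constraint on the feedback link, and they asked how much active feedback gains at such rates.

Palacio-Baus and Devroye [3] extended the scheme of [1] to any fixed number of messages, and Ben-Yishai and Shayevitz [4] obtained achievable exponents at positive rates. Noiseless feedback of limited rate is treated in [5], and passive feedback under a peak energy constraint in [6]. We know of no earlier matching bounds at a positive rate for the model of [1].

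Our main result is a converse: no interactive code has a larger exponent than Forney's decision-feedback exponent [7] for a single infinite-bandwidth link that is given the signal-to-noise ratios of both links. Viterbi [8] studied this exponent for orthogonal signals; his extension to all signal sets rested on an additional hypothesis. Our bound holds at every bandwidth. When the bandwidth is unlimited it is exact under a total constraint and nearly exact under separate constraints.

The converse combines the cut-and-paste property of two-party protocols, familiar from communication complexity [9], with an averaging argument in the style of Plotkin and Elias. The new step is to splice runs of the code that agree on the noise plus a fixed *fraction* of the signal. Our schemes borrow erasure decoding from [7], rare on-off flags from [1], and the echoing of a tentative decision from [1] and [10]. To these we add an echo that carries the receiver's likelihood ratios to the transmitter. Section 2 gives the precise statements.

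## 2 The Problem Statement and Main Results

The message $H$ is uniform on $\{1,\dots,M\}$. A code of blocklength $n$ operates, for $i=1,\dots,n$, according to

$$X_i=f_i(H,Z^{i-1}),\quad Y_i=X_i+N_i,\quad U_i=g_i(Y^i),\quad Z_i=U_i+V_i, \tag{1}$$

and its decision $\hat H$ is a function of $Y^n$. The noises $N_i\sim\mathcal N(0,\sigma^2)$ and $V_i\sim\mathcal N(0,\sigma_{\mathrm{FB}}^2)$ have positive variances and are independent of each other and of $H$. All mappings are Borel. They may depend on an independent random seed known to both terminals. The blocklength is unrestricted, which models unlimited bandwidth. Logarithms are natural.

**Total Energy:** The *normalized energy* of a code is

$$\mathcal E=\mathsf E\left[\frac{\|\mathbf X\|^2}{\sigma^2}+\frac{\|\mathbf U\|^2}{\sigma_{\mathrm{FB}}^2}\right].$$

Let $\mathcal E^*(M,\epsilon)$ be its infimum over all codes with $\Pr[\hat H\ne H]\le\epsilon$. Write

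$$k=\log M,\qquad L=\log\frac1\epsilon,\qquad \Phi=\Phi(k,L)=k+L+\sqrt{k^2+2kL}.$$

**Theorem 1.** *Let $K\ge8$, $M\ge K^9$, $0<\epsilon\le1/K$, and $t=\sqrt{2\log K}$. Then*

$$\Big(1-\frac4K\Big)\big(\sqrt\Phi-3t\big)\le\sqrt{\mathcal E^*(M,\epsilon)}\le\Big(1+\frac{20}K\Big)\big(\sqrt\Phi+3t\big). \tag{2}$$

Taking $K=\min\{k,1/\epsilon\}$ shows that, as $M\to\infty$ and $\epsilon\to0$ in any manner,

$$\mathcal E^*(M,\epsilon)=(1+o(1))\left(k+L+\sqrt{k^2+2kL}\right). \tag{3}$$

For comparison, noiseless feedback needs only $2k$, whatever $L$ is [11]. Orthogonal signaling without feedback needs about $2(\sqrt k+\sqrt L)^2$ when $L\le k$, and $4(k+L)$ when $L\ge k$.

**A Total Power Constraint:** Consider families of codes indexed by a duration $T\to\infty$, with $T^{-1}\log M\to R$. The reliability function is the supremum of $\varliminf-T^{-1}\log\Pr[\hat H\ne H]$ over the families that meet the power constraints. Our upper bounds also hold for the limit superior. Define

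$$E_{\mathrm F}(R,\Gamma)=2\Gamma-2\sqrt{R\Gamma}=\Gamma-R+\big(\sqrt\Gamma-\sqrt R\big)^2 .$$

**Theorem 2.** *Suppose that $\sigma_{\mathrm{FB}}\ge\sigma$ and that the constraint is $\mathsf E[\|\mathbf X\|^2+\|\mathbf U\|^2]\le T\mathsf P$. With $C=\mathsf P/(2\sigma^2)$, the reliability function is*

$$E_{\mathrm{tot}}(R)=2C-2\sqrt{RC},\qquad 0<R<C. \tag{4}$$

**Separate Power Constraints:** Now require, as in [1], that $\mathsf E\|\mathbf X\|^2\le T\mathsf P$ and $\mathsf E\|\mathbf U\|^2\le T\mathsf P_{\mathrm{FB}}$, with both powers positive. Denote the reliability function by $E(R)$, and put

$$C=\frac{\mathsf P}{2\sigma^2},\qquad C_{\mathrm{FB}}=\frac{\mathsf P_{\mathrm{FB}}}{2\sigma_{\mathrm{FB}}^2},\qquad\Gamma=C+C_{\mathrm{FB}}.$$

**Theorem 3.** *For $0<R<C$,*

$$\Gamma-R+\Big(\big(\sqrt{\Gamma-R}-\sqrt R\big)^+\Big)^2\le E(R)\le\Gamma-R+\big(\sqrt\Gamma-\sqrt R\big)^2. \tag{5}$$

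*The two sides differ by at most $R$, and their ratio is at most $6/5$. Moreover, for each $\eta>0$ there is a constant $c_\eta$ such that, whenever $C\ge(1+\eta)R$,*

$$E(R)\ge E_{\mathrm F}(R,\Gamma)-c_\eta R\,(R/\Gamma)^{1/6}. \tag{6}$$

In particular, at each fixed $R\in(0,C)$, as the feedback noise tends to zero,

$$E(R)=2C_{\mathrm{FB}}-2\sqrt{RC_{\mathrm{FB}}}+2C+o(1). \tag{7}$$

The lower bounds in (5) and (6) use the seed for one shared coin toss. Deterministic codes suffice for all the other results, including (7).

The upper bound in (5) applies in particular to codes with $n=T$, which is the band-limited setting of [1]. There it says that at a rate $R$ below capacity no exponent exceeds

$$\mathrm{SNR}+\mathrm{SNR}_{\mathrm{FB}}-\sqrt{2R\,(\mathrm{SNR}+\mathrm{SNR}_{\mathrm{FB}})}.$$

**A Real Parameter:** Replace $H$ by a parameter $\Theta$ that is uniform on $[0,1]$. Let $D^*(\mathcal E)$ be the infimum of $\mathsf E(\hat\Theta-\Theta)^2$ over codes of normalized energy at most $\mathcal E$. Linear schemes for analog transmission with noisy feedback go back to Elias [12].

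**Theorem 4.** *We have*

$$\lim_{\mathcal E\to\infty}-\frac1{\mathcal E}\log D^*(\mathcal E)=\frac{3-\sqrt5}2=0.381\ldots \tag{8}$$

With noiseless feedback this exponent is $1$. Quantization and orthogonal signaling without feedback give $1/6$.

## 3 Some Preliminaries

By rescaling each link we assume from now on that $\sigma=\sigma_{\mathrm{FB}}=1$. We write $\varphi$ for the standard Gaussian density in any dimension. The Gaussian tail function satisfies $\mathcal Q(x)\le\frac12e^{-x^2/2}$ for $x\ge0$.

Fix a code and, for the moment, a value of its seed. List the $2n$ inputs in chronological order as $\mathbf S=(X_1,U_1,\dots,X_n,U_n)$, and list the noises likewise as $\boldsymbol\xi$. The $i$-th input is a function $s_i(m,r^{i-1})$ of the message and the earlier outputs. Given $H=m$, the output sequence $\mathbf r$ has density $\varphi(\mathbf r-\mathbf s(m,\mathbf r))$.

Fix $\beta\in[0,1]$. For every message $m$ and every $\mathbf w\in\mathbb R^{2n}$, define a *run* of the code recursively by

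$$s_i^m=s_i(m,r_1^m,\dots,r_{i-1}^m),\qquad r_i^m=w_i+(1-\beta)s_i^m. \tag{9}$$

Denote the inputs of this run by $\mathbf x^m,\mathbf u^m$ and its outputs by $\mathbf y^m,\mathbf z^m$. All are functions of $\mathbf w$. Let $\mathcal G(\mathbf w)$ be the set of messages $m$ for which the decoder maps $\mathbf y^m$ to $m$.

Call a map *triangular* if it adds to each coordinate a Borel function of the preceding coordinates. Such a map is a bijection, and by Fubini's theorem it preserves Lebesgue measure. The map $\mathbf w\mapsto\mathbf r^m$ is triangular. The actual run of the code is the run (9) for the message $H$ and the vector

$$\mathbf W=\boldsymbol\xi+\beta\mathbf S.$$

Given $H=m$, this vector therefore has density $p_m(\mathbf w)=\varphi(\mathbf w-\beta\mathbf s^m)$, and

$$\log\frac{p_H(\mathbf W)}{\varphi(\mathbf W)}=\beta\langle\boldsymbol\xi,\mathbf S\rangle+\frac{\beta^2}2\|\mathbf S\|^2. \tag{10}$$

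If the code has a seed, every integral over $\mathbf w$ below includes an average over the seed.

Finally, let $h(x,L)=\frac12(x+\sqrt{x^2+4L})$ be the positive root of $a^2-xa=L$. Then $\sqrt{\Phi(k,L)}=h(\sqrt{2k},L)$. For $x\ge0$ the function $h$ is increasing and $1$-Lipschitz in $x$, and

$$h(x,cL)\ge\sqrt c\,h(x,L)\quad(0\le c\le1),\qquad h(x,L+L')\le h(x,L)+\sqrt{L'}. \tag{11}$$

## 4 Inachievability

### 4.1 Preliminary Lemmas

**Lemma 1.** *Let $d$ be a symmetric nonnegative function on pairs of messages. Then*

$$\mathsf E\,d(H,\hat H)\ge\frac1M\int\sum_{\substack{m,m'\in\mathcal G(\mathbf w)\\ m\ne m'}}d(m,m')\sqrt{p_mp_{m'}}\;e^{-(1-\beta)\|\mathbf s^m-\mathbf s^{m'}\|^2/2}\,\mathrm d\mathbf w. \tag{12}$$

*Proof.* Fix $m\ne m'$ and consider the spliced outputs $(\mathbf y^{m'},\mathbf z^m)$. In chronological order they are a triangular function of $\mathbf w$.

Suppose that the message is $m$ and that these outputs occur. The transmitter sees only $m$ and $\mathbf z^m$, so it sends $\mathbf x^m$. The receiver sees only $\mathbf y^{m'}$, so it sends $\mathbf u^{m'}$, and it decides $m'$ if $m'\in\mathcal G(\mathbf w)$. Hence

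$$\Pr[\hat H=m'\mid H=m]\ge\int\mathrm I\{m,m'\in\mathcal G(\mathbf w)\}\,q_{m,m'}\,\mathrm d\mathbf w,$$

where $q_{m,m'}=\varphi(\mathbf y^{m'}-\mathbf x^m)\,\varphi(\mathbf z^m-\mathbf u^{m'})$.

Consider one coordinate, on either link, in which the two runs have inputs $s$ and $s'$. We have

$$\big(w+(1-\beta)s'-s\big)^2+\big(w+(1-\beta)s-s'\big)^2=(w-\beta s)^2+(w-\beta s')^2+2(1-\beta)(s-s')^2.$$

Summing over the coordinates gives

$$q_{m,m'}\,q_{m',m}=p_m\,p_{m'}\,e^{-(1-\beta)\|\mathbf s^m-\mathbf s^{m'}\|^2}.$$

The lemma follows by applying $q_{m,m'}+q_{m',m}\ge2\sqrt{q_{m,m'}q_{m',m}}$ to each pair. □

**Lemma 2.** *Let each $v_i$ be a function of $H$, the seed, and $\xi^{i-1}$. For all $a,t>0$,*

$$\Pr\left[\langle\boldsymbol\xi,\mathbf v\rangle\ge\frac{ta}2+\frac{t\|\mathbf v\|^2}{2a}\right]\le e^{-t^2/2}. \tag{13}$$

*The same holds for the Itô integral of a predictable, pathwise square-integrable process $\mathbf v$, with its $L^2$ norm.*

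*Proof.* The random variable $\exp(\lambda\langle\boldsymbol\xi,\mathbf v\rangle-\lambda^2\|\mathbf v\|^2/2)$ has mean at most one. Take $\lambda=t/a$ and apply Markov's inequality. □

### 4.2 A Proof of the Lower Bound in (2)

Consider a code with error probability at most $\epsilon$ and normalized energy at most $\mathcal E>0$. Set

$$a^2=\frac{\mathcal E}{1-4/K},\qquad\beta=\min\Big\{1,\frac{\sqrt{2k}-3t}a\Big\}.$$

The assumption $M\ge K^9$ means that $\sqrt{2k}\ge3t$, so $\beta\ge0$. Define the list

$$\mathcal T(\mathbf w)=\Big\{m\in\mathcal G(\mathbf w):\ \|\mathbf s^m\|\le a,\ \ p_m(\mathbf w)\le\frac M{K^2}\varphi(\mathbf w)\Big\}.$$

We first bound the probability that the list contains the message. By Markov's inequality, $\Pr[\|\mathbf S\|\le a]\ge4/K$. Apart from an event of probability at most $1/K$, Lemma 2 shows that $\|\mathbf S\|\le a$ implies $\langle\boldsymbol\xi,\mathbf S\rangle\le ta$. In that case (10) is at most

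$$\tfrac12(\beta a+t)^2\le\tfrac12\big(\sqrt{2k}-2t\big)^2\le k-t^2=\log(M/K^2).$$

Since the error probability is also at most $1/K$, we obtain $\Pr[H\in\mathcal T(\mathbf W)]\ge2/K$.

Next put

$$A(\mathbf w)=\sum_{m\in\mathcal T(\mathbf w)}\sqrt{p_m},\qquad B(\mathbf w)=\sum_{m\in\mathcal T(\mathbf w)}p_m,\qquad\mathcal W=\Big\{\mathbf w:B\ge\frac MK\varphi\Big\}.$$

We have just shown that $M^{-1}\int B\ge2/K$. The complement of $\mathcal W$ contributes at most $1/K$ to this integral, so

$$\frac1M\int_{\mathcal W}B\,\mathrm d\mathbf w\ge\frac1K. \tag{14}$$

On $\mathcal W$ every listed message has $p_m\le B/K$, and thus $A^2\ge KB$.

Give each ordered pair of distinct listed messages the weight $\sqrt{p_mp_{m'}}$. The total weight is $A^2-B$. On $\mathcal W$ this is at least $(1-1/K)A^2$, which is at least $(K-1)B$. Furthermore,

$$\frac12\sum_{m,m'\in\mathcal T}\sqrt{p_mp_{m'}}\,\|\mathbf s^m-\mathbf s^{m'}\|^2=A\sum_{m\in\mathcal T}\sqrt{p_m}\,\|\mathbf s^m\|^2-\Big\|\sum_{m\in\mathcal T}\sqrt{p_m}\,\mathbf s^m\Big\|^2\le A^2a^2 .$$

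The weighted mean of $\|\mathbf s^m-\mathbf s^{m'}\|^2/2$ over distinct pairs is therefore at most $a^2K/(K-1)$. Lemma 1 with $d=\mathrm I\{m\ne m'\}$, Jensen's inequality, and (14) now give

$$\epsilon\ge\frac{K-1}K\exp\Big(-\frac K{K-1}(1-\beta)a^2\Big). \tag{15}$$

Because $\epsilon\le1/8$, this excludes $\beta=1$. Taking logarithms and using $L\ge1$, we find

$$a^2-\big(\sqrt{2k}-3t\big)a=(1-\beta)a^2\ge\Big(1-\frac1K\Big)L-\frac1K\ge\Big(1-\frac2K\Big)L .$$

By the properties of $h$, it follows that $a\ge\sqrt{1-2/K}\,(\sqrt\Phi-3t)$. Since $\sqrt{\mathcal E}=a\sqrt{1-4/K}$, the lower bound in (2) is proved.

### 4.3 The Upper Bounds in (4) and (5)

Under separate constraints, $\mathcal E\le2\Gamma T$. Suppose that the error probability is at most $e^{-ET}$, with $E>0$, along a sequence of durations tending to infinity. The lower bound in (3), which we have just proved, and the homogeneity of $\Phi$ give $\Phi(R,E)\le2\Gamma$. By the definition of $h$ this means that $E\le2\Gamma-2\sqrt{R\Gamma}$.

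Under the hypotheses of Theorem 2 we have $\mathcal E\le2CT$, and the same argument applies.

## 5 Achievability under a Total Constraint

### 5.1 A Building Block

Our schemes begin with a *first stage*, after which the receiver holds a tentative decision $H'$ and either terminal may privately *object*. An *undetected error* occurs if $H'\ne H$ and neither terminal objects.

**Lemma 3.** *Suppose that a first stage has objection probability at most $\pi$ and undetected-error probability at most $e^{-L}$. It can be completed to a code with error probability at most $3e^{-L}$, at an additional expected energy of at most $(\pi+e^{-L})(4k+20L)$.*

*Proof.* A *flag* is one channel use with input $2\sqrt{2L}$ if raised and $0$ otherwise. It is read with the threshold $\sqrt{2L}$. A raised flag costs energy $8L$, and any flag is misread with probability at most $e^{-L}/2$.

The receiver raises a flag if it objects. If the transmitter objects or reads that flag as raised, it raises its own flag and resends $H$ with orthogonal signals of energy $4(k+L)$. Otherwise it stays silent. By the union bound, the resent message is misdecoded with probability at most $M\mathcal Q(\sqrt{2(k+L)})\le e^{-L}$. The receiver uses the resent message if it reads the transmitter's flag as raised, and uses $H'$ otherwise.

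A final error requires an undetected error, a misread flag, or a misdecoded retransmission. These have total probability at most $3e^{-L}$. Additional energy is spent with probability at most $\pi+e^{-L}$, and it never exceeds $16L+4(k+L)$. □

### 5.2 The Scheme

Let $\mathbf e_1,\dots,\mathbf e_M$ be the standard basis of $\mathbb R^M$. For $a,t>0$ define

$$\mathcal A_m(a)=\big\{\mathbf y\in\mathbb R^M:\ y_m>a-t,\ \ y_j\le\sqrt{2k}+t\text{ for all }j\ne m\big\}.$$

Choose $a\ge\sqrt{2k}+2t$, so that these sets are disjoint. The transmitter sends $a\mathbf e_H$. The receiver sets $H'=m$ if $\mathbf Y\in\mathcal A_m(a)$, and objects if there is no such $m$.

### 5.3 Analysis

Let $\psi(x)=\frac12(x^+)^2+\frac12\big((x-\sqrt{2k})^+\big)^2$. For every $a>0$ and $m'\ne m$,

$$\Pr[a\mathbf e_m+\mathbf N\notin\mathcal A_m(a)]\le\mathcal Q(t)+M\mathcal Q\big(\sqrt{2k}+t\big)\le e^{-t^2/2}, \tag{16}$$

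$$\Pr[a\mathbf e_m+\mathbf N\in\mathcal A_{m'}(a)]\le\mathcal Q(a-t)\,\mathcal Q\big(a-t-\sqrt{2k}\big)\le e^{-\psi(a-t)}. \tag{17}$$

The undetected-error probability is thus at most $e^{k-\psi(a-t)}$.

To prove the upper bound in (2), let $L'=L+\log3$, $\Phi'=\Phi(k,L')$, and $a=\sqrt{\Phi'}+2t$. Then

$$\psi(a-t)-k\ge\psi\big(\sqrt{\Phi'}\big)-k=\Phi'-\sqrt{2k\Phi'}=L'.$$

Apply Lemma 3 with $L'$ and $\pi=1/K$. The resulting code has error probability at most $\epsilon$. Since $k+L'\le\Phi'\le a^2$, its energy is at most $(1+40/K)a^2$. By (11), $a\le\sqrt\Phi+3t$. This completes the proof of Theorem 1.

Now take $a^2=2\Gamma T$ with any $\Gamma>R$, and $t=T^{1/4}$. The scheme attains the exponent $E_{\mathrm F}(R,\Gamma)$, and Lemma 3 adds only $o(T)$ to the energy on either link. Here and below such an excess is absorbed by replacing $T$ with $T+o(T)$. Choosing $\Gamma=C$ completes the proof of Theorem 2.

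## 6 Achievability under Separate Constraints

### 6.1 An Echo and a Coin Toss

**The Scheme:** Extend the first stage of Section 5.2 as follows. If the receiver does not object, it sends $b\mathbf e_{H'}$ on the feedback link. The transmitter objects unless its observation lies in $\mathcal A_H(b)$.

**Analysis:** By (16) and (17), the objection probability is at most $2e^{-t^2/2}$ and the undetected-error probability is at most $e^{k-\psi(a-t)-\psi(b-t)}$. With $a^2=2CT$, $b^2=2C_{\mathrm{FB}}T$, and $t=T^{1/4}$, Lemma 3 yields the exponent

$$\Gamma-R+\big(\sqrt C-\sqrt R\big)^2+\Big(\big(\sqrt{C_{\mathrm{FB}}}-\sqrt R\big)^+\Big)^2. \tag{18}$$

A shared coin lets us replace $C$ by any $C'\in(R,C]$ while keeping $\Gamma$ fixed. With probability $C_{\mathrm{FB}}/(\Gamma-C')$, use a code designed for the capacities $(C',\Gamma-C')$. Otherwise use the code of Section 5 with $a^2=2\Gamma T$. The mixture meets both expected power constraints, and its exponent is at least the smaller of the two exponents. The second of these is $E_{\mathrm F}(R,\Gamma)$. Applying this to (18) and letting $C'\downarrow R$ proves the lower bound in (5).

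It remains to compare the two sides of (5). If $\Gamma\le2R$, they differ by $(\sqrt\Gamma-\sqrt R)^2\le R$, and their ratio is at most $1+(\sqrt2-1)^2<6/5$. If $\Gamma\ge2R$, they differ by $R-2\sqrt R(\sqrt\Gamma-\sqrt{\Gamma-R})\le R$. In this case put $v=\sqrt{\Gamma/R-1}$. Six times the lower bound minus five times the upper bound equals $R$ times

$$2v^2-12v-4+10\sqrt{1+v^2}\ \ge\ 2v^2-\Big(12-\frac{10\sqrt5}3\Big)v+\frac83\ >\ 0 .$$

Here we used $3\sqrt{1+v^2}\ge2+\sqrt5\,v$, and the last quadratic has a negative discriminant.

### 6.2 An Echo that Includes the Noise

In Section 6.1 each terminal judges its own evidence. To prove (6) we let the transmitter test the evidence of both links together.

**The Scheme:** Put

$$C'=(1+\eta)R,\quad a^2=2C'T,\quad\kappa=4C'/\eta,\quad n_1=\lceil\kappa T\rceil.$$

Fix a gain $\alpha>0$ and let $\rho=1+\alpha^2$. Fix also $\Gamma'\ge\rho C'$, and define $b\ge0$ by $\rho a^2+b^2=2\Gamma'T$. Draw codewords $\mathbf x_1,\dots,\mathbf x_M\in\mathbb R^{n_1}$ with independent equiprobable entries $\pm a/\sqrt{n_1}$.

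The transmitter sends $\mathbf x_H$. The receiver chooses $H'$ to maximize $\langle\mathbf x_m,\mathbf Y\rangle$ and never objects. It feeds back the two blocks

$$\alpha\,\mathbf x_{H'}-\frac1\alpha(\mathbf Y-\mathbf x_{H'})\qquad\text{and}\qquad b\,\mathbf e_{H'}, \tag{19}$$

which are received as $\mathbf Z$ and $\mathbf Z'$. The transmitter computes

$$\ell_j=\alpha\langle\mathbf Z-\alpha\mathbf x_H,\ \mathbf x_j-\mathbf x_H\rangle-\frac\rho2\|\mathbf x_j-\mathbf x_H\|^2+b(Z'_j-Z'_H).$$

It objects if $\sum_{j\ne H}e^{\ell_j}>e^{-ET}$, where $E>0$ is the target exponent.

**Analysis:** We begin with undetected errors. Fix the codebook and $H=m$. For $j\ne m$ put

$$\boldsymbol\Delta=\mathbf x_j-\mathbf x_m,\qquad\boldsymbol\nu=\mathbf y-\mathbf x_j,\qquad\boldsymbol\omega=\mathbf z-\alpha\mathbf x_m.$$

On the event $H'=j$, the joint density of $(\mathbf Y,\mathbf Z,\mathbf Z')$ is

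$$\varphi(\boldsymbol\nu+\boldsymbol\Delta)\,\varphi\Big(\boldsymbol\omega+\frac{\boldsymbol\nu}\alpha-\alpha\boldsymbol\Delta\Big)\,\varphi(\mathbf z'-b\mathbf e_j)=\varphi(\boldsymbol\nu)\,\varphi\Big(\boldsymbol\omega+\frac{\boldsymbol\nu}\alpha\Big)\,\varphi(\mathbf z'-b\mathbf e_m)\,e^{\ell_j}. \tag{20}$$

The two terms in $\langle\boldsymbol\nu,\boldsymbol\Delta\rangle$ have cancelled, which is the purpose of the coefficient $-1/\alpha$ in (19).

The factor multiplying $e^{\ell_j}$ in (20) is a probability density in $(\boldsymbol\nu,\boldsymbol\omega,\mathbf z')$ that does not depend on $j$. Neither $\ell_j$ nor the objection rule depends on $\boldsymbol\nu$. Integrate (20) over all $\boldsymbol\nu$ and over those $(\boldsymbol\omega,\mathbf z')$ that cause no objection, and then sum over $j$. This shows that the undetected-error probability is at most $e^{-ET}$ for every codebook.

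We next average over the codebook. In probability, $\langle\mathbf x_H,\mathbf Y\rangle=a^2+o(T)$ and $\|\mathbf Y\|^2=a^2+n_1+o(T)$. Given these estimates, Hoeffding's inequality bounds the probability that a particular wrong codeword correlates at least as well as $\mathbf x_H$ by

$$\exp\Big(-\frac{a^2}{2(1+a^2/n_1)}+o(T)\Big)=\exp\Big(-\frac{(1+\eta)RT}{1+\eta/2}+o(T)\Big).$$

Hence $\Pr[H'\ne H]\to0$.

Let $\mathbf V,\mathbf V'$ be the noises in the two feedback blocks. Put $\mathbf c_j=\sqrt\rho\,\mathbf x_j$ and $\mathbf G=(\alpha\mathbf V-\mathbf N)/\sqrt\rho$, which is standard Gaussian. When $H'=H$, the statistic $\ell_j$ equals

$$\tilde\ell_j=\langle\mathbf G+\mathbf c_H,\mathbf c_j\rangle+bV_j'-2\Gamma'T-\langle\mathbf G,\mathbf c_H\rangle-bV'_H .$$

In probability, the last two terms are $o(T)$ and $\|\mathbf G+\mathbf c_H\|^2=n_1+\rho a^2+o(T)$. Condition on values of $(H,\mathbf G,\mathbf c_H,V'_H)$ satisfying these estimates. For $0<\lambda\le1$, the inequality $\cosh x\le e^{x^2/2}$ gives

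$$\mathsf E\Big(\sum_{j\ne H}e^{\tilde\ell_j}\Big)^\lambda\le\sum_{j\ne H}\mathsf E\,e^{\lambda\tilde\ell_j}\le\exp\Big(T\Big[R+(\lambda^2-2\lambda)\Gamma'+\frac{2\lambda^2\rho^2C'^2}\kappa\Big]+o(T)\Big).$$

Choose $\lambda=\sqrt{R/\Gamma'}$. By Markov's inequality, the objection probability tends to zero whenever

$$E<E_{\mathrm F}(R,\Gamma')-\frac{2\rho^2C'^2}\kappa\sqrt{\frac R{\Gamma'}}. \tag{21}$$

Fix codebooks for which both the objection probability and $\Pr[H'\ne H]$ tend to zero. By Lemma 3, every $E$ satisfying (21) is attained.

We now account for the energy. When $H'=H$, the first block in (19) equals $\alpha\mathbf x_H-\mathbf N/\alpha$, a vector of mean energy $\alpha^2a^2+n_1/\alpha^2$. In all cases the block's energy is at most a constant times $a^2+\|\mathbf N\|^2$. By the Cauchy–Schwarz inequality, the event $H'\ne H$ therefore contributes $o(T)$. The total expected energy is at most $(2\Gamma'+\kappa/\alpha^2)T+o(T)$, of which $2C'T+o(T)$ is spent on the forward link.

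Finally choose

$$\alpha^2=(\Gamma/R)^{1/6},\qquad\Gamma'=\Gamma-\frac\kappa{2\alpha^2}.$$

If $\Gamma/R$ exceeds a constant depending only on $\eta$, then $\Gamma'\ge\max\{\rho C',\Gamma/2\}$, so this choice is admissible. We have $E_{\mathrm F}(R,\Gamma)-E_{\mathrm F}(R,\Gamma')\le\kappa/\alpha^2$. This loss and the last term of (21) are both at most a constant, depending only on $\eta$, times $R(R/\Gamma)^{1/6}$. The coin toss of Section 6.1 now yields (6).

For smaller values of $\Gamma/R$, (6) follows from (5) by enlarging $c_\eta$. This proves Theorem 3. For (7) one may take $\eta=C/R-1$, in which case no coin is needed.

## 7 Conveying a Real Parameter

In this section $\beta=(\sqrt5-1)/2$, so that

$$\beta^2=1-\beta=\frac{3-\sqrt5}2 .$$

### 7.1 Achievability

Quantize $\Theta$ into $M$ equal cells and send the index with $\epsilon=M^{-2}$. The mean squared error is at most $2e^{-2k}$. By (3), the energy required is $(3+\sqrt5+o(1))k$. The exponent attained is $2/(3+\sqrt5)=\beta^2$.

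### 7.2 Inachievability

Theorem 1 alone does not suffice, because a code might confuse only nearby values. We show that a code can arrange this only by making the corresponding signals close, which costs as much as it gains.

Suppose that for some $\eta>0$ and arbitrarily large $\mathcal E$ there are codes with normalized energy at most $\mathcal E$ and mean squared error $D\le e^{-(\beta^2+\eta)\mathcal E}$. Put $a^2=\mathcal E+1$ and $t=\sqrt{12\log a}$. Choose $M=2^\nu$ with

$$k=\tfrac12\big(\beta^2+\tfrac\eta2\big)a^2+O(1).$$

Write $M\Theta=H-1+\Omega$, with $\Omega\in[0,1)$ independent of $H$, and include $\Omega$ in the seed. Let $\hat H$ be the message nearest to $M\hat\Theta+1-\Omega$. Then

$$\mathsf E\Big(\frac{H-\hat H}M\Big)^2\le4D,\qquad\Pr[\hat H\ne H]\le4M^2D\le e^{-\eta a^2/2+O(1)}. \tag{22}$$

**A continuous-time description:** Realize $\boldsymbol\xi$ as the unit increments of a Brownian motion $B$ on $[0,2n]$, and view input sequences as step functions. Then $\mathbf W$ consists of the unit increments of the path $W$ defined by $\mathrm dW=\beta S\,\mathrm d\tau+\mathrm dB$. Given $H=m$, this path has density $\Lambda_m=p_m/\varphi$ with respect to Wiener measure.

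For $0\le j\le\nu$, divide the messages into $2^j$ consecutive *blocks of level $j$*, all of the same size. For a block $J$, let $\Lambda_J$ be the average of $\Lambda_m$ over $m\in J$. Let $c^J(\tau)$ be the conditional mean of $S(\tau)$ given $H\in J$, the seed, and the path up to time $\tau$. Itô's formula, applied to the finite average $\Lambda_J$, gives the estimator-correlator identity [13]:

$$\log\Lambda_J=\beta\int c^J\,\mathrm dW-\frac{\beta^2}2\|c^J\|^2=\beta\int c^J\,\mathrm dB+\frac{\beta^2}2\big(\|S\|^2-\|S-c^J\|^2\big). \tag{23}$$

Call a message $m$ *good* for a path if $m\in\mathcal G$ and every block $J\ni m$ satisfies

$$2\log\Lambda_J\le\beta^2a^2-\Big(\beta^2-\frac ta\Big)\|s^m-c^J\|^2+3ta. \tag{24}$$

Apply Lemma 2 to $S$, and to $c^J-S$ for each of the $\nu+1$ blocks containing $H$. By (23), apart from an event of probability at most $(\nu+2)a^{-6}$, the inequality $\|S\|\le a$ implies (24) for $m=H$. Markov's inequality gives $\Pr[\|S\|\le a]\ge a^{-2}$. Together with (22), this shows that $H$ is good with probability at least $a^{-2}/2$ when $a$ is large.

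For each path let

$$\mu(J)=\frac1M\sum_{m\in J\text{ good}}\Lambda_m,$$

and let $\mu_0$ be its value for the block of level zero. Under Wiener measure the mean of $\mu_0$ is the probability that $H$ is good. Consequently,

$$\mathsf E_{\text{Wiener}}\big[\mu_0\,\mathrm I\{\mu_0\ge a^{-2}/4\}\big]\ge a^{-2}/4. \tag{25}$$

**Choosing a scale:** Fix a small $\gamma\in(0,1)$ with $\gamma k<\eta a^2/8$ for large $a$, and an integer $l$ with $3\cdot2^{-\gamma l}\le\gamma$. Consider a path with $\mu_0\ge a^{-2}/4$. All the $o(a^2)$ terms below are uniform over such paths.

Choose a block $J$ of the largest level $j$ for which $\mu(J)\ge2^{-\gamma j}\mu_0$. By (24), a single message has $\mu$-mass at most $e^{-\eta a^2/4+o(a^2)}$. On the other hand, $\mu(J)\ge e^{-\gamma k}a^{-2}/4$. Hence $j+l\le\nu$ for large $a$. By the choice of $j$, every block of level $j+l$ has mass less than $2^{-\gamma l}\mu(J)$.

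Draw $m,m'$ independently from the good messages in $J$, with probabilities proportional to $\Lambda_m$. With probability at least $1-\gamma$, their blocks of level $j+l$ are neither equal nor adjacent. Call this event $\mathcal F$. On it,

$$|m-m'|/M\ge2^{-j-l}. \tag{26}$$

Since $\Lambda_J\ge2^j\mu(J)\ge2^{(1-\gamma)j}a^{-2}/4$, inequality (24) shows that every good $m\in J$ satisfies

$$\beta^2\|s^m-c^J\|^2\le\beta^2a^2-2(1-\gamma)j\log2+o(a^2).$$

The mean of $\|s^m-s^{m'}\|^2/2$ is the variance of $s^m$, which is at most the mean of $\|s^m-c^J\|^2$. Using $1-\beta=\beta^2$, we obtain

$$\mathsf E\Big[\frac{1-\beta}2\|s^m-s^{m'}\|^2\ \Big|\ \mathcal F\Big]\le\frac{\beta^2a^2}{1-\gamma}-2j\log2+o(a^2). \tag{27}$$

**Lower-bounding the error:** Use Lemma 1 with $d(m,m')=(m-m')^2/M^2$. For good $m,m'\in J$ we have $\sqrt{\Lambda_m\Lambda_{m'}}\ge\Lambda_m\Lambda_{m'}/(M\mu(J))$. By (26), (27), and Jensen's inequality, the sum in (12), divided by $M\varphi$, is at least

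$$\mu(J)(1-\gamma)\,4^{-j-l}\exp\Big(-\frac{\beta^2a^2}{1-\gamma}+2j\log2-o(a^2)\Big)\ge\mu_0\exp\Big(-\gamma k-\frac{\beta^2a^2}{1-\gamma}-o(a^2)\Big).$$

The factors $4^{-j}$ and $e^{2j\log2}$ have cancelled, so the right side does not depend on the level. Integrating with respect to Wiener measure and using (22) and (25) gives

$$D\ge\exp\Big(-\gamma k-\frac{\beta^2a^2}{1-\gamma}-o(a^2)\Big).$$

For small enough $\gamma$ this contradicts our assumption on $D$, and Theorem 4 is proved.

## 8 Summary and Possible Extensions

With unlimited bandwidth, the tradeoff among message length, reliability, and total normalized energy on the Gaussian channel with active noisy feedback is given by (3). It is attained by erasure decoding and one rarely raised feedback flag, and no amount of interaction improves on it to first order.

When each link has its own budget, the reliability function depends on the two signal-to-noise ratios almost only through their sum. As $R\downarrow0$ it tends to $\mathrm{SNR}+\mathrm{SNR}_{\mathrm{FB}}$, the limit of the exponents achieved in [3]. As $R\uparrow C$ it remains at least $C_{\mathrm{FB}}$.

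Two questions remain open. The first is the gap in Theorem 3, which we have bounded but not closed. The second is the exact reliability function at finite bandwidth. Our converse holds there, but our schemes use orthogonal signals, and we do not claim that the converse is tight.
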